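\documentclass[twoside]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Isom}{\operatorname{Isom}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\di}{d^{\infty}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\HH}{\mathbb{H}}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lema}[teo]{Lemma}
\newtheorem{coro}[teo]{Corollary}

\begin{document}

\title{\textbf{Sharp inequalities for products of isometries\\ of Gromov hyperbolic spaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For isometries $f,g$ of a $\delta$-hyperbolic space, Oreg\'on-Reyes bounded the displacement of $fg$ in terms of the displacements of $f,g$ and the stable lengths of $f,g,fg$, with additive error $6\delta$. We prove that the optimal error is $4\delta$, and that the optimal error in the corresponding bound for the joint stable length is $3\delta$. We extend the inequality to $n$ isometries, where the optimal error is $2\delta\log_2 n+O(\delta)$. For strongly hyperbolic spaces, such as CAT($-1$) spaces, we obtain a sharp quadratic inequality for two isometries, and an inequality for $n$ isometries whose constant is optimal for every $n$.
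\end{abstract}

{\small
\paragraph{Mathematics Subject Classification (2020).} 53C23, 20F65, 15A42.
\vspace{-2ex}
\paragraph{Keywords.} Gromov hyperbolicity, stable length, Bochi inequality, sharp constant.
}

\section{Introduction}

Consider a metric space $X$, and write $|x-y|$ for the distance between two of its points. We suppose that $X$ is $\delta$-\emph{hyperbolic} \cite{gro}, meaning that any $x,y,s,t\in X$ satisfy the four point condition
\begin{equation}\label{fpc}
|x-y|+|s-t| \leq \max(|x-s|+|y-t|,\,|x-t|+|y-s|)+2\delta.\tag{f.p.c.}
\end{equation}
We refer to this inequality as \eqref{fpc} for $(x,y;s,t)$. The space need not be geodesic or proper. The \emph{stable length} of an element $f$ of the isometry group $\Isom(X)$ is $\di(f)=\lim_{n}|f^nx-x|/n$, which does not depend on $x$.

Motivated by the matrix inequalities of Bochi \cite{bochi}, Oreg\'on-Reyes proved in \cite[Thms.~1.1 and 1.2]{or} that
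\begin{equation}\label{oldone}
|f^2x-x|\leq |fx-x|+\di(f)+2\delta
\end{equation}
and, as his main result, that
\begin{equation}\label{oldtwo}
|fgx-x|\leq M_x(f,g)+6\delta,
\end{equation}
where
\[
M_x(f,g)=\max\left(|fx-x|+\di(g),\ |gx-x|+\di(f),\ \frac{|fx-x|+|gx-x|+\di(fg)}{2}\right).
\]
The purpose of this paper is to find the optimal form of \eqref{oldtwo}. We begin with an inequality for one isometry and \emph{two} points, which reduces to \eqref{oldone} when $y=fx$ and $z=x$:

\begin{teo}\label{twopoint}
For all $y,z\in X$ and $f\in\Isom(X)$,
\[
|fy-z|\leq\max\left(|y-z|+\di(f),\ \frac{|fy-y|+|fz-z|}{2}\right)+2\delta .
\]
\end{teo}

It is the key to our main theorem:

\begin{teo}\label{main}
For all $x\in X$ and $f,g\in\Isom(X)$,
\begin{equation}\label{mainineq}
|fgx-x|\leq M_x(f,g)+4\delta.
\end{equation}
For every $\delta>0$ the constant $4$ is optimal. In fact, the statement becomes false if $4\delta$ is decreased for just one of the three terms of $M_x(f,g)$.
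\end{teo}

The extremal example is the thrice-punctured sphere group acting on the hyperbolic plane $\HH^2$, with $f,g,fg$ all parabolic.

For a nonempty set $\Sigma\subset\Isom(X)$, put $|\Sigma|_x=\sup_{f\in\Sigma}|fx-x|$ and $\di(\Sigma)=\sup_{f\in\Sigma}\di(f)$, and let $\Sigma^n$ be the set of products of $n$ elements of $\Sigma$. The set is \emph{bounded} if $|\Sigma|_x<\infty$, and then its \emph{joint stable length} is $\DD(\Sigma)=\lim_n|\Sigma^n|_x/n$. Since $\di(f^2)=2\di(f)$, taking suprema in \eqref{mainineq} gives the following inequality.

\begin{coro}\label{sets}
Every bounded $\Sigma\subset\Isom(X)$ satisfies $|\Sigma^2|_x\leq|\Sigma|_x+\frac12\di(\Sigma^2)+4\delta$ for all $x\in X$. The constant $4$ is optimal.
\end{coro}

When $\frac12\di(\Sigma^2)$ is replaced by its upper bound $\DD(\Sigma)$, the best constant changes:

\begin{teo}\label{joint}
Every bounded $\Sigma\subset\Isom(X)$ satisfies $|\Sigma^2|_x\leq|\Sigma|_x+\DD(\Sigma)+3\delta$ for all $x\in X$. For every $\delta>0$ there is an example in which equality holds.
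\end{teo}

Both inequalities appear in \cite[Cor.~1.3]{or} with error $6\delta$. For finite sets of isometries of a geodesic space, Breuillard and Fujiwara \cite[Thm.~1.4]{bf} proved the related bound
\begin{equation}\label{bfineq}
\inf_{x\in X}|\Sigma|_x\leq\tfrac12\di(\Sigma^2)+K\delta
\end{equation}
for some absolute constant $K$; see \cite{ft} for a recent application. We know of no previous improvement of \eqref{oldtwo}.

We now describe some extensions and applications.

\paragraph{Longer products.}
Call numbers $\lambda_1,\dots,\lambda_n\geq0$ \emph{admissible} for isometries $f_1,\dots,f_n$ if
\[
\di(f_1\cdots f_j)\leq\lambda_1+\dots+\lambda_j
\quad\text{and}\quad
\di(f_j\cdots f_n)\leq\lambda_j+\dots+\lambda_n
\qquad(1\leq j\leq n).
\]
Given such numbers and a point $x$, put
\[
M_i=|f_ix-x|+\sum_{j\neq i}\lambda_j .
\]
For $n=2$, the least value of $\max(M_1,M_2)$ over admissible pairs is exactly $M_x(f_1,f_2)$. The next result is thus a version of Theorem \ref{main} for $n$ isometries.

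\begin{teo}\label{long}
If $n\geq2$ and $\lambda_1,\dots,\lambda_n$ are admissible for $f_1,\dots,f_n$, then
\[
|f_1\cdots f_nx-x|\leq\max_i M_i+\big(2\lceil\log_2n\rceil+6\big)\delta .
\]
The coefficient of $\delta$ cannot be replaced by a number smaller than $2\log_2(2n-1)$.
\end{teo}

So the error is within $6\delta$ of the optimal one for every $n$. In comparison, iterating \eqref{oldtwo} gives the error $6\lceil\log_2n\rceil\delta$, and also requires bounds on interior subproducts. For matrices, an inequality involving the spectral radii of all consecutive subproducts was proved in \cite{or2}. For sets of isometries we obtain:

\begin{prop}\label{powers}
Every bounded $\Sigma\subset\Isom(X)$ satisfies, for all $x\in X$ and $n\geq2$,
\[
|\Sigma^n|_x\leq|\Sigma|_x+(n-1)\DD(\Sigma)+\big(2\lceil\log_2n\rceil+4\big)\delta .
\]
The coefficient of $\delta$ cannot be replaced by a number smaller than $2\log_2n$.
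\end{prop}

\paragraph{Strongly hyperbolic spaces.}
Put $D(y,z)=e^{|y-z|/2}$. Following Nica and \v{S}pakula \cite{ns}, and normalizing their parameter to be $1$, we call $X$ \emph{strongly hyperbolic} if
\begin{equation}\label{ptolemy}
D(x,y)D(s,t)\leq D(x,s)D(y,t)+D(x,t)D(y,s)\qquad\text{for all }x,y,s,t\in X.
\end{equation}
Such a space is $\log2$-hyperbolic, and every CAT($-1$) space is strongly hyperbolic \cite[Thms.~4.2 and 5.1]{ns}. In this class Theorem \ref{main} can be refined to an inequality which is sharp for \emph{all} values of the three stable lengths. Write $\tau(f)=2\cosh(\di(f)/2)$.

\begin{teo}\label{quadratic}
Let $X$ be strongly hyperbolic, $x\in X$ and $f,g\in\Isom(X)$. Then $a=D(fx,x)$, $b=D(gx,x)$ and $c=D(fgx,x)$ satisfy
\begin{equation}\label{markov}
a^2+b^2+c^2\leq\tau(f)\,bc+\tau(g)\,ac+\tau(fg)\,ab .
\end{equation}
Conversely, prescribe any values of $\tau(f),\tau(g),\tau(fg)$ in $[2,\infty)$. Then every positive triple giving equality in \eqref{markov} is, up to scaling, a limit of triples that occur in $\HH^2$ with these values.
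\end{teo}

From it we deduce a bound for longer products with the best constant:

\begin{teo}\label{longstrong}
Let $X$ be strongly hyperbolic. If $n\geq2$ and $\lambda_1,\dots,\lambda_n$ are admissible for $f_1,\dots,f_n$, then
\[
e^{|f_1\cdots f_nx-x|/2}\leq\frac{3n^2}{n^2+2}\sum_{i=1}^ne^{M_i/2}.
\]
For each $n$ the constant is optimal, already for $X=\HH^2$.
\end{teo}

\paragraph{Organization of the paper.}
In Section \ref{secplane} we translate the results into matrix inequalities and give the extremal examples in $\HH^2$. Section \ref{secmain} contains the proofs of Theorem \ref{twopoint} and of inequality \eqref{mainineq}. The joint stable length and longer products are treated in Section \ref{secjoint}, and strongly hyperbolic spaces in Section \ref{secstrong}. Section \ref{secquestions} lists two constants that we have not determined. Appendix \ref{appendix} records a standard gluing lemma.

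\section{Matrices and the hyperbolic plane}\label{secplane}

\subsection{Matrix inequalities}

Let $\|\cdot\|$ be the Euclidean operator norm and $\rho$ the spectral radius. The group $\SL_2(\mathbb C)$ acts on the CAT($-1$) space $\HH^3$, and if $o$ is the point fixed by $\mathrm{SU}(2)$, then
\begin{equation}\label{dictionary}
|Ao-o|=2\log\|A\|,\qquad \di(A)=2\log\rho(A).
\end{equation}
These standard formulas follow from the singular value decomposition and Gelfand's formula. They also hold for $\SL_2(\mathbb R)$ acting on the upper half-plane $\HH^2$, with $o=i$ (see \cite[Prop.~2.1]{or}).

\begin{coro}\label{matrices}
The following hold for complex $2\times2$ matrices, with optimal constants.
\begin{itemize}
\item[i)] $\|AB\|\leq4\max\big(\|A\|\rho(B),\ \|B\|\rho(A),\ \sqrt{\|A\|\|B\|\rho(AB)}\big)$.
\item[ii)] If $|\det A_j|$, $\rho(A_1\cdots A_j)$ and $\rho(A_j\cdots A_n)$ are at most $1$ for all $1\leq j\leq n$, then
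\[
\|A_1\cdots A_n\|\leq\frac{3n^2}{n^2+2}\sum_{j=1}^n\|A_j\|.
\]
\end{itemize}
\end{coro}

In i), inequality \eqref{oldtwo} gives the constant $8$.

\begin{proof}
We argue as in \cite[Sec.~2.1]{or}. On $\SL_2(\mathbb C)$, part i) is \eqref{mainineq} with $\delta=\log2$. It extends to all matrices by homogeneity and continuity. If the $A_j$ are invertible, part ii) is Theorem \ref{longstrong} for the isometries given by $A_j/\sqrt{\det A_j}$, with $\lambda_j=-\log|\det A_j|$. In general, multiplying the $A_j$ by $1-\epsilon$ makes all the hypotheses strict. We may then perturb to invertible matrices and pass to the limit. Optimality follows from \eqref{dictionary} and the examples below.
\end{proof}

\subsection{Extremal examples}\label{examples}

Here we prove all the optimality assertions of the introduction except the one in Theorem \ref{joint}. After rescaling the metric it suffices to treat $\delta=\log2$, so we can work in $\HH^2$. Let $x_R=iR$ with $R>0$. For $A=(A_{kl})\in\SL_2(\mathbb R)$, conjugating by a diagonal matrix in \eqref{dictionary} gives
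\begin{equation}\label{corner}
\frac{D(Ax_R,x_R)}{R}=\frac1R\left\|\begin{pmatrix}A_{11}&A_{12}/R\\ RA_{21}&A_{22}\end{pmatrix}\right\|\longrightarrow|A_{21}|\qquad(R\to\infty).
\end{equation}
Note also that $\tau(A)=\max(2,|\tr A|)$.

\paragraph{Two isometries.}
Let $\alpha,\beta,\gamma\geq2$ and $a,b,c>0$ satisfy
\begin{equation}\label{conic}
a^2+b^2+c^2=\alpha bc+\beta ac+\gamma ab .
\end{equation}
With $t=(c-\alpha b)/a$, let $f$ and $g$ be given by
\[
A=\begin{pmatrix}0&-1/a\\ a&\alpha\end{pmatrix},\qquad
B=\begin{pmatrix}t&(t(\beta-t)-1)/b\\ b&\beta-t\end{pmatrix}.
\]
Then $\tr A=\alpha$, $\tr B=\beta$, $(AB)_{21}=c$, and
\[
\tr AB=\frac{(\beta-t)c}{b}-\frac ab-\frac ba=-\gamma .
\]
By \eqref{corner}, this proves the converse in Theorem \ref{quadratic}.

Take $\alpha=\beta=\gamma=2$ and $(a,b,c)=(1,1,4)$. Then $f,g,fg,gf$ have stable length zero, while $|fgx_R-x_R|$ exceeds both $|fx_R-x_R|$ and $|gx_R-x_R|$ by $4\log2+o(1)$. Hence the constant $4$ is optimal in Theorem \ref{main} and, with $\Sigma=\{f,g\}$, in Corollary \ref{sets}.

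Next keep $a=b=1$, but increase one of $\alpha,\beta,\gamma$ to $2+\epsilon$. Then \eqref{conic} has a root $c>4$. For large $R$, the two terms of $M_{x_R}(f,g)$ in which the stable length vanishes are smaller than $|fgx_R-x_R|-4\delta$. The stable length in the remaining term tends to $0$ with $\epsilon$. So the constant added to that term must be at least $4\delta$, which is the last assertion of Theorem \ref{main}.

\paragraph{Longer products.}
The parabolic isometry $f(z)=z/(z+1)$ satisfies $|f^nx_R-x_R|-|fx_R-x_R|\to2\log n$ by \eqref{corner}. This gives the lower bound in Proposition \ref{powers}.

For the other two results, put $P(t)=t^2-\frac23t^3$ and $\omega(s,t)=t^2(1-s)^2-s^2(1-t)^2$. Expanding, one finds
\begin{equation}\label{omega}
\omega(s,t)=(t-s)\Big(\tfrac12-2\big(s-\tfrac12\big)\big(t-\tfrac12\big)\Big)=P(t)-P(s)+\tfrac23(t-s)^3 .
\end{equation}
Let $\theta_j=j/n$ and define elements of $\SL_2(\mathbb R)$ by
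\[
G_0=I,\qquad
G_j=\begin{pmatrix}(1-\theta_j)^2&-(2-\theta_j)^2\\ \theta_j^2&2-(1-\theta_j)^2\end{pmatrix}\ \ (0<j<n),\qquad
G_n=\begin{pmatrix}0&-1\\1&-2\end{pmatrix}.
\]
We have $\tr G_n=-2$, and $\tr G_j=\tr(G_j^{-1}G_n)=2$ for $0<j<n$. Therefore $\lambda_1=\dots=\lambda_n=0$ are admissible for $f_j=G_{j-1}^{-1}G_j$. The lower left entry of $f_1\cdots f_n=G_n$ is $1$, and that of $f_j$ is $\omega_j=\omega(\theta_{j-1},\theta_j)>0$. By \eqref{omega},
\[
\sum_{j=1}^n\omega_j=\frac13+\frac{2}{3n^2}=\frac{n^2+2}{3n^2},
\qquad
\max_j\omega_j\leq\frac{n^2+1}{2n^3}\leq\frac1{2n-1}.
\]
Together with \eqref{corner}, the first formula shows that Theorem \ref{longstrong} is optimal, and the second gives the lower bound in Theorem \ref{long}.

\section{Proof of Theorems \ref{twopoint} and \ref{main}}\label{secmain}

Both proofs use an elementary observation.

\begin{lema}\label{slow}
Let $(W_n)_{n\in\mathbb Z}$ be real numbers such that $W_n/|n|\to\ell\geq0$ as $|n|\to\infty$, and let $\sigma>\ell$. Then there is an $n$ with $\max(W_{n-1},W_{n+1})<W_n+\sigma$.
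\end{lema}

\begin{proof}
Fix $\sigma'\in(\ell,\sigma)$. The quantity $W_n-\sigma'|n|$ tends to $-\infty$, so it attains its maximum at some $n$. There $W_{n\pm1}\leq W_n+\sigma'$.
\end{proof}

The proof of \eqref{oldone} in \cite{or}, which follows \cite[Chpt.~9, Lem.~2.2]{cdp}, uses \eqref{fpc} to force an orbit to escape too fast. We apply this idea to two orbits simultaneously.

\begin{proof}[Proof of Theorem \ref{twopoint}]
Put $p=|fy-y|$, $q=|fz-z|$ and $m=|fy-z|-2\delta$. If the inequality fails, then
\[
\sigma:=m-|y-z|>\di(f)\qquad\text{and}\qquad\epsilon:=m-\frac{p+q}{2}>0 .
\]
Fix a point $w\in X$, and for $n\in\mathbb Z$ let
\[
Y_n=|f^ny-w|-\frac p2,\qquad Z_n=|f^nz-w|-\frac q2 .
\]
By \eqref{fpc} for $(f^{n+1}y,f^nz;f^ny,w)$ and for $(f^ny,f^{n-1}z;f^nz,w)$,
\begin{align*}
m+|f^ny-w|&\leq\max\big(p+|f^nz-w|,\ |f^{n+1}y-w|+|y-z|\big),\\
m+|f^nz-w|&\leq\max\big(|y-z|+|f^{n-1}z-w|,\ |f^ny-w|+q\big).
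\end{align*}
In our notation these inequalities read
\[
Y_n\leq\max(Z_n-\epsilon,\ Y_{n+1}-\sigma),\qquad
Z_n\leq\max(Z_{n-1}-\sigma,\ Y_n-\epsilon).
\]
Let $W_n=\max(Y_n,Z_n)$. If $W_n=Y_n$, the first inequality gives $W_{n+1}\geq W_n+\sigma$. If $W_n=Z_n$, the second gives $W_{n-1}\geq W_n+\sigma$. Since $W_n/|n|\to\di(f)<\sigma$, this contradicts Lemma \ref{slow}.
\end{proof}

To prove the main inequality we apply Theorem \ref{twopoint} to $x$ and to a point $u$ which plays the role of a fixed point of $fg$.

\begin{proof}[Proof of Theorem \ref{main}]
Write $a=|fx-x|$, $b=|gx-x|$ and $c=|fgx-x|=|f^{-1}x-gx|$. Fix any $M>M_x(f,g)$. It suffices to show that $c\leq M+4\delta$. The numbers $\lambda=M-b$ and $\mu=M-a$ satisfy
\[
\lambda>\di(f),\qquad\mu>\di(g),\qquad\lambda+\mu>\di(fg).
\]
Lemma \ref{slow}, applied to $W_n=|(fg)^nx-x|$, provides a point $u=(fg)^nx$ such that
\begin{equation}\label{choiceu}
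|(fg)^{\pm1}u-x|\leq r+\lambda+\mu,\qquad\text{where }r=|u-x| .
\end{equation}
Let
\[
F=\max\big(|fu-x|-\lambda,\ |g^{-1}u-x|-\mu\big)-r .
\]
Replacing $(f,g)$ by $(g^{-1},f^{-1})$ exchanges $a$ with $b$ and $\lambda$ with $\mu$, and preserves $c$, $F$ and \eqref{choiceu}. So we may assume that
\begin{equation}\label{choiceF}
|f^{-1}x-u|=|fu-x|=r+F+\lambda,\qquad|gx-u|\leq r+F+\mu .
\end{equation}

First, \eqref{fpc} for $(f^{-1}x,gx;x,u)$ gives
\[
c+r\leq\max\big(a+|gx-u|,\ |f^{-1}x-u|+b\big)+2\delta\leq r+F+M+2\delta,
\]
that is,
\begin{equation}\label{first}
c-M\leq F+2\delta .
\end{equation}
Second, $|gx-f^{-1}u|=|(fg)^{-1}u-x|\leq r+\lambda+\mu$ by \eqref{choiceu}. Hence \eqref{fpc} for $(f^{-1}x,gx;f^{-1}u,u)$, together with \eqref{choiceF} and $\lambda\geq0$, gives
\begin{equation}\label{second}
\begin{split}
c+|fu-u|&\leq\max\big(r+|gx-u|,\ |f^{-1}x-u|+|gx-f^{-1}u|\big)+2\delta\\
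&\leq2r+F+2\lambda+\mu+2\delta .
\end{split}
\end{equation}
By Theorem \ref{twopoint} with $y=u$ and $z=x$, one of the following two cases occurs.

\medskip
\emph{Case i)} $|fu-x|\leq r+\di(f)+2\delta$.

Then $F\leq2\delta$ by \eqref{choiceF}, and \eqref{first} gives $c-M\leq4\delta$.

\medskip
\emph{Case ii)} $2|fu-x|\leq|fu-u|+a+4\delta$.

Substituting \eqref{choiceF} and \eqref{second}, we get
\[
2r+2F+2\lambda\leq2r+F+2\lambda+\mu+a-c+6\delta .
\]
As $\mu+a=M$, this says that $c-M\leq6\delta-F$. Adding \eqref{first} yields $2(c-M)\leq8\delta$.

\medskip
This proves \eqref{mainineq}. Optimality was shown in Subsection \ref{examples}.
\end{proof}

\section{The joint stable length and longer products}\label{secjoint}

\subsection{The inequality for the joint stable length}

The inequality in Theorem \ref{joint} follows from the case $p=q=1$ of the next proposition.

\begin{prop}\label{pq}
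Let $\Sigma\subset\Isom(X)$ be bounded, and let $f\in\Sigma^p$ and $g\in\Sigma^q$ with $p,q\geq1$. Then
\[
|fgx-x|\leq\max\big(|fx-x|+q\DD(\Sigma),\ |gx-x|+p\DD(\Sigma)\big)+3\delta .
\]
\end{prop}

\begin{proof}
Write $a=|fx-x|$, $b=|gx-x|$ and $c=|fgx-x|$. Fix $\lambda>\DD(\Sigma)$ and $\eta>0$, and put $M=\max(a+q\lambda,b+p\lambda)+\eta$. It suffices to prove that $c\leq M+3\delta$, so we may assume $c>M+2\delta$.

The number $S=\sup_{j\geq1}(|\Sigma^j|_x-j\lambda)$ is finite. Choose $k\geq1$ and $h\in\Sigma^k$ such that $r=|hx-x|$ is at least $S+k\lambda-\eta$. Then $|\Sigma^j|_x\leq r+(j-k)\lambda+\eta$ for all $j\geq1$. Applying this to $fh$, $hg$, $fg$ and $h^2$, we obtain
\begin{gather}
|f^{-1}x-hx|\leq r+p\lambda+\eta,\qquad|gx-h^{-1}x|\leq r+q\lambda+\eta,\label{ext1}\\
c+|hx-h^{-1}x|\leq2r+(p+q)\lambda+2\eta.\label{ext2}
\end{gather}
By \eqref{ext1} and \eqref{fpc} for $(f^{-1}x,gx;x,h^{\pm1}x)$,
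\begin{align*}
c+r&\leq\max\big(a+|gx-hx|,\ r+M\big)+2\delta,\\
c+r&\leq\max\big(r+M,\ |f^{-1}x-h^{-1}x|+b\big)+2\delta .
\end{align*}
Since $c>M+2\delta$, neither maximum equals $r+M$. Adding the two inequalities gives
\[
2c+2r-a-b-4\delta\leq|gx-hx|+|f^{-1}x-h^{-1}x| .
\]
By \eqref{ext1}, \eqref{ext2} and \eqref{fpc} for $(gx,hx;f^{-1}x,h^{-1}x)$, the right hand side is at most $2r+(p+q)\lambda+2\eta+2\delta$. Therefore
\[
2c\leq a+b+(p+q)\lambda+2\eta+6\delta\leq2M+6\delta.\qedhere
\]
\end{proof}

\subsection{An example with equality}

To finish the proof of Theorem \ref{joint} it suffices, by scaling, to find an example with $\delta=1$. Let $Y=\{o,f^+,f^-,g^+,g^-\}$ be the five point space in which $o$ is at distance $6$ from each of the other points, and
\begin{gather*}
|f^--g^+|=12,\qquad|g^--f^+|=6,\\
|f^--f^+|=|g^--g^+|=9,\qquad|f^+-g^+|=|f^--g^-|=10 .
\end{gather*}
All nonzero distances lie in $[6,12]$, so this is a metric. Condition \eqref{fpc} with $\delta=1$ says that, among the three sums of opposite distances in a quadruple, the largest two differ by at most $2$. For quadruples with a repeated point it follows from the triangle inequality. For four distinct points including $o$ the sums are $(18,16,15)$ or $(16,15,12)$, and for the remaining quadruple they are $(20,18,18)$. So $Y$ is $1$-hyperbolic.

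Let $\Gamma$ be the free group on $f,g$. Form $X$ from $\Gamma\times Y$ by identifying $(\gamma,s^+)$ with $(\gamma s,s^-)$, for all $\gamma\in\Gamma$ and $s\in\{f,g\}$. The copies of $Y$ are glued at single points following the Cayley tree of $\Gamma$, and we measure distances in $X$ by adding the distances in the successive copies crossed. By Lemma \ref{glue} and induction, the union of the copies indexed by a finite subtree is $1$-hyperbolic. Hence so is $X$. The group $\Gamma$ acts isometrically on $X$ by left multiplication.

Take $x=(1,o)$ and $\Sigma=\{f,g\}$. For $s_1,\dots,s_n\in\Sigma$ we have
\[
|s_1\cdots s_nx-x|=12+\sum_{i=1}^{n-1}|s_i^--s_{i+1}^+|=12+9(n-1)+3(N_{fg}-N_{gf}),
\]
where $N_{fg}$ and $N_{gf}$ count the occurrences of $fg$ and $gf$ in the word. These counts differ by at most one, so $\DD(\Sigma)=9$. Since $|\Sigma|_x=12$ and $|\Sigma^2|_x=24$, equality holds in Theorem \ref{joint}.

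\subsection{Longer products}

Given $f_1,\dots,f_n\in\Isom(X)$ with $n\geq2$, numbers $\lambda_1,\dots,\lambda_n\geq0$ and a point $x$, set $x_0=x$, $t_0=0$ and
\begin{equation}\label{excess}
x_j=f_1\cdots f_jx,\qquad t_j=\lambda_1+\dots+\lambda_j,\qquad E_{ij}=|x_i-x_j|-(t_j-t_i)\quad(i<j).
\end{equation}
Thus $|f_1\cdots f_nx-x|=E_{0n}+t_n$ and $M_i=E_{i-1,i}+t_n$. The following lemma shows that the error in the inequality for two isometries is incurred only twice, whatever the length of the product.

\begin{lema}\label{chain}
Let $\kappa\geq0$, and suppose that $E_{0n}\leq\max(E_{0j},E_{jn})+\kappa$ for all $0<j<n$. Then
\[
E_{0n}\leq\max_iE_{i-1,i}+2\kappa+2\big(\lceil\log_2n\rceil-1\big)\delta .
\]
\end{lema}

\begin{proof}
The statement concerns only the points $x_j$ and the numbers $\lambda_j$, and is unchanged when their order is reversed. So we may assume that $E_{0j}\geq E_{jn}$ for $j=\lfloor n/2\rfloor$ or for $j=\lceil n/2\rceil$. Let $m\geq1$ be the least index with $E_{0m}\geq E_{mn}$. Then $m\leq\lceil n/2\rceil<n$, and the hypothesis gives
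\begin{equation}\label{large}
E_{0m}\geq E_{0n}-\kappa,\qquad E_{in}\geq E_{0n}-\kappa\quad(0\leq i<m).
\end{equation}
Put $q(y,z)=|y-z|-|y-x_n|-|z-x_n|$. By \eqref{fpc}, $q(y,z)\leq\max(q(y,w),q(w,z))+2\delta$ for all $y,z,w$. Gromov's bisection argument \cite{gro}, that is, repeatedly halving the sequence $x_0,\dots,x_m$, produces an index $1\leq i\leq m$ with
\[
q(x_0,x_m)\leq q(x_{i-1},x_i)+2\lceil\log_2m\rceil\delta .
\]
For $j<k<n$ we have $q(x_j,x_k)=E_{jk}-E_{jn}-E_{kn}-2(t_n-t_k)$. As $t_i\leq t_m$, it follows that
\[
E_{i-1,n}+(E_{in}+E_{0m}-E_{mn})-E_{0n}\leq E_{i-1,i}+2\lceil\log_2m\rceil\delta .
\]
The expression in parentheses equals $E_{0m}$ if $i=m$, and is at least $E_{in}$ if $i<m$. In both cases \eqref{large} shows that the left hand side is at least $E_{0n}-2\kappa$. Finally, $\lceil\log_2m\rceil\leq\lceil\log_2n\rceil-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{long}]
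Let $0<j<n$, $f=f_1\cdots f_j$ and $g=f_{j+1}\cdots f_n$. By admissibility, $\di(f)\leq t_j$, $\di(g)\leq t_n-t_j$ and $\di(fg)\leq t_n$. Hence $M_x(f,g)\leq\max(E_{0j},E_{jn})+t_n$. By Theorem \ref{main}, Lemma \ref{chain} applies with $\kappa=4\delta$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{powers}]
Take $f_1,\dots,f_n\in\Sigma$ and $\lambda_i=\DD(\Sigma)$ for all $i$. By Proposition \ref{pq}, Lemma \ref{chain} applies with $\kappa=3\delta$.
\end{proof}

\section{Strongly hyperbolic spaces}\label{secstrong}

In this section $X$ satisfies \eqref{ptolemy}, and the point $x$ is fixed.

\subsection{The quadratic inequality}

Let $\mathcal K$ be the set of functions $\varphi\colon X\to(0,\infty)$ such that $\varphi(x)=1$ and
\begin{equation}\label{cone}
\varphi(y)D(z,w)\leq\varphi(z)D(y,w)+\varphi(w)D(y,z)\qquad\text{for all }y,z,w\in X .
\end{equation}
One may think of $\varphi$ as a multiple of $D(\xi,\cdot)$ for an additional point $\xi$. The usual fixed point proof of the Perron--Frobenius theorem shows that every isometry fixes such a point:

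\begin{lema}\label{eigen}
For every $f\in\Isom(X)$ there are $\varphi\in\mathcal K$ and $s>0$ such that $\varphi\circ f=\varphi/s$ and $s+1/s\leq\tau(f)$.
\end{lema}

\begin{proof}
Taking $w=z$ in \eqref{cone} gives $\varphi(y)\leq2\varphi(z)D(y,z)$. So $\mathcal K$ is a closed convex subset of the compact set $\prod_{y\in X}[1/(2D(x,y)),\,2D(x,y)]\subset\mathbb R^X$. It contains $D(x,\cdot)$ by \eqref{ptolemy}. The map $\varphi\mapsto(\varphi\circ f)/\varphi(fx)$ sends $\mathcal K$ continuously into itself, and so it has a fixed point $\varphi$ by the Schauder--Tychonoff theorem. Let $s=1/\varphi(fx)$. Then $s^{\mp n}=\varphi(f^{\pm n}x)\leq2D(f^nx,x)$ for all $n\geq1$, and hence $|\log s|\leq\di(f)/2$.
\end{proof}

Put $V(y,z)=D(y,z)/(D(x,y)D(x,z))$. For $\varphi\in\mathcal K$, the instances of \eqref{cone} involving $x$ show that the function $\Phi=\varphi/D(x,\cdot)$ satisfies
\begin{equation}\label{katetov}
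|\Phi(y)-\Phi(z)|\leq V(y,z)\leq\Phi(y)+\Phi(z).
\end{equation}
Applying the second inequality to the function given by Lemma \ref{eigen}, we get
\begin{equation}\label{square}
V(hx,h^{-1}x)\leq\frac{\tau(h)}{D(hx,x)}\qquad\text{for all }h\in\Isom(X).
\end{equation}

\begin{proof}[Proof of Theorem \ref{quadratic}]
Let $h=fg$. Inequality \eqref{markov} is invariant under cyclic permutations of the triple $(f,g,h^{-1})$, whose product is the identity. So we may assume $c\geq\max(a,b)$.

Let $(\varphi,s)$ and $(\psi,t)$ be given by Lemma \ref{eigen} for $f$ and $g^{-1}$ respectively. The functions $\Phi=\varphi/D(x,\cdot)$ and $\Psi=\psi/D(x,\cdot)$ satisfy
\begin{equation}\label{values}
\Phi(f^{-1}x)=\frac sa,\quad\Psi(gx)=\frac tb,\quad
\Phi(hx)=\frac{b}{sc}\Phi(gx),\quad\Psi(h^{-1}x)=\frac{a}{tc}\Psi(f^{-1}x).
\end{equation}
Put $m=\Phi(hx)+\tau(h)/c+\Psi(h^{-1}x)$. By \eqref{katetov} and \eqref{square},
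\[
\Phi(gx)\leq\Phi(hx)+V(hx,h^{-1}x)+V(h^{-1}x,gx)\leq m+\frac tb,
\]
and symmetrically $\Psi(f^{-1}x)\leq m+s/a$. Inserting these bounds and \eqref{values} into the definition of $m$ gives
\begin{equation}\label{upperm}
m\Big(c-\frac bs-\frac at\Big)\leq\tau(h)+\frac st+\frac ts .
\end{equation}
On the other hand, $c/(ab)=V(f^{-1}x,gx)\leq\Phi(f^{-1}x)+\Phi(gx)\leq s/a+m+t/b$, so
\begin{equation}\label{lowerm}
c-sb-ta\leq abm .
\end{equation}
Consider the convex polynomial
\begin{equation}\label{factor}
\begin{split}
Q(\xi)&=(\xi-sb-ta)\Big(\xi-\frac bs-\frac at\Big)-\Big(\tau(h)+\frac st+\frac ts\Big)ab\\
&=\xi^2+a^2+b^2-\Big(s+\frac1s\Big)b\xi-\Big(t+\frac1t\Big)a\xi-\tau(h)ab .
\end{split}
\end{equation}
If $c\geq b/s+a/t$, then $Q(c)\leq0$ by \eqref{upperm} and \eqref{lowerm}. Otherwise $c$ lies between $\max(a,b)$ and $b/s+a/t$. The second line of \eqref{factor} shows that $Q$ is negative at the first of these points, since $s+1/s$, $t+1/t$ and $\tau(h)$ are at least $2$. The first line shows that it is negative at the other. So $Q(c)\leq0$ in all cases. As $s+1/s\leq\tau(f)$ and $t+1/t\leq\tau(g)$, this implies \eqref{markov}.
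\end{proof}

\begin{coro}\label{roots}
If $\lambda_1,\lambda_2$ are admissible for $f_1,f_2$, then $e^{|f_1f_2x-x|/4}\leq e^{M_1/4}+e^{M_2/4}$.
\end{coro}

\begin{proof}
Let $a,b,c$ be as in Theorem \ref{quadratic} for $f=f_1$ and $g=f_2$, and now put $s=e^{\lambda_1/2}\geq1$ and $t=e^{\lambda_2/2}\geq1$. We must show that $\sqrt c\leq\sqrt{ta}+\sqrt{sb}$, so we may assume $c>sb+ta$. By admissibility, $\tau(f)\leq s+1/s$, $\tau(g)\leq t+1/t$ and $\tau(fg)\leq st+1/(st)$. Hence \eqref{markov} and the identity \eqref{factor} give
\[
(c-sb-ta)^2\leq(c-sb-ta)\Big(c-\frac bs-\frac at\Big)\leq\Big(st+\frac1{st}+\frac st+\frac ts\Big)ab\leq4st\,ab .
\]
Thus $c\leq(\sqrt{ta}+\sqrt{sb})^2$.
\end{proof}

\subsection{The optimal constant for longer products}

\begin{proof}[Proof of Theorem \ref{longstrong}]
With the notation \eqref{excess}, define $u_0=v_n=0$ and, for $1\leq j\leq n$,
\[
u_j=e^{(E_{0j}-E_{0n})/2},\qquad v_{j-1}=e^{(E_{j-1,n}-E_{0n})/2},\qquad\epsilon_j=e^{(E_{j-1,j}-E_{0n})/2}.
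\]
We have to prove that $\sum_j\epsilon_j\geq(n^2+2)/(3n^2)$.

For $1<j<n$, inequality \eqref{ptolemy} for $(x_0,x_j;x_{j-1},x_n)$ reads $u_jv_{j-1}\leq e^{-\lambda_j}u_{j-1}v_j+\epsilon_j$. Since $\lambda_j\geq0$,
\begin{equation}\label{area}
\epsilon_j\geq u_jv_{j-1}-u_{j-1}v_j .
\end{equation}
This also holds, with equality, for $j=1$ and $j=n$, because $v_0=u_n=1$.

Corollary \ref{roots}, applied to $f_1\cdots f_j$ and $f_{j+1}\cdots f_n$ with the numbers $t_j$ and $t_n-t_j$, shows that $\sqrt{u_j}+\sqrt{v_j}\geq1$ for $0<j<n$. Therefore, for all $0\leq j\leq n$, we can write
\[
u_j=r_j\theta_j^2,\qquad v_j=r_j(1-\theta_j)^2,\qquad\text{with }r_j\geq1,\ \theta_j\in[0,1],\ \theta_0=0,\ \theta_n=1 .
\]
Let $J$ be the set of indices $j$ with $\theta_j>\theta_{j-1}$. The polynomial $P$ in \eqref{omega} is increasing on $[0,1]$. So for $j\in J$ we have $\omega(\theta_{j-1},\theta_j)>0$, and \eqref{area} gives
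\[
\epsilon_j\geq r_{j-1}r_j\,\omega(\theta_{j-1},\theta_j)\geq P(\theta_j)-P(\theta_{j-1})+\tfrac23(\theta_j-\theta_{j-1})^3 .
\]
The increments $P(\theta_j)-P(\theta_{j-1})$ with $j\in J$ add up to at least $P(1)-P(0)=1/3$. The increments $\theta_j-\theta_{j-1}$ with $j\in J$ add up to at least $1$, and there are at most $n$ of them, so by convexity their cubes add up to at least $1/n^2$. We conclude that $\sum_j\epsilon_j\geq\frac13+\frac{2}{3n^2}$.
\end{proof}

\section{Questions}\label{secquestions}

\subsection{Three or more isometries}
Let $C_n$ be the least coefficient of $\delta$ for which the inequality of Theorem \ref{long} holds in all $\delta$-hyperbolic spaces. We have shown that $C_2=4$ and that $2\log_2(2n-1)\leq C_n\leq2\lceil\log_2n\rceil+6$. What is the exact value of $C_n$ for $n\geq3$?

\subsection{The minimal displacement}
What is the least constant $K$ for which \eqref{bfineq} holds in all geodesic spaces satisfying \eqref{fpc}?

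\appendix
\section{Gluing hyperbolic spaces at a point}\label{appendix}

The following fact is well known. We include the proof because the exact constant matters in Section \ref{secjoint}.

\begin{lema}\label{glue}
Let $Z=Z_1\cup Z_2$ be a metric space such that $Z_1\cap Z_2=\{p\}$ and $|z_1-z_2|=|z_1-p|+|p-z_2|$ for all $z_1\in Z_1$, $z_2\in Z_2$. If $Z_1$ and $Z_2$ are $\delta$-hyperbolic, then so is $Z$.
\end{lema}

\begin{proof}
Given four points, we must check that the largest two of the three sums of opposite distances differ by at most $2\delta$. This is clear if all four lie in the same piece. If three lie in one piece and the fourth in the other, replacing the fourth by $p$ lowers the three sums by the same amount, and we are back in the first case. If two lie in each piece, then the two sums that pair points of different pieces are equal, and by the triangle inequality they are at least as large as the third.
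\end{proof}

\begin{thebibliography}{9}

\bibitem{bochi} J.~Bochi, Inequalities for numerical invariants of sets of matrices. \emph{Linear Algebra Appl.} 368 (2003), 71--81.

\bibitem{bf} E.~Breuillard and K.~Fujiwara, On the joint spectral radius for isometries of non-positively curved spaces and uniform growth. \emph{Ann. Inst. Fourier} 71 (2021), 317--391. arXiv:1804.00748.

\bibitem{cdp} M.~Coornaert, T.~Delzant and A.~Papadopoulos, \emph{G\'eom\'etrie et th\'eorie des groupes}. Lecture Notes in Math. 1441, Springer, 1990.

\bibitem{ft} K.~Fujiwara and R.~Tanaka, Drift and joint minimal displacement for groups acting on hyperbolic spaces. Preprint, 2026. arXiv:2610.19787.

\bibitem{gro} M.~Gromov, Hyperbolic groups. In \emph{Essays in group theory}, MSRI Publ. 8, Springer, 1987, 75--263.

\bibitem{ns} B.~Nica and J.~\v{S}pakula, Strong hyperbolicity. \emph{Groups Geom. Dyn.} 10 (2016), 951--964. arXiv:1408.0250.

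\bibitem{or} E.~Oreg\'on-Reyes, Properties of sets of isometries of Gromov hyperbolic spaces. \emph{Groups Geom. Dyn.} 12 (2018), 889--910. arXiv:1606.01575.

\bibitem{or2} E.~Oreg\'on-Reyes, A new inequality about matrix products and a Berger-Wang formula. \emph{J. \'Ec. polytech. Math.} 7 (2020), 185--200. arXiv:1710.00639.

\end{thebibliography}

\end{document}
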